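\documentclass{article}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,sectsty}
\sectionfont{\fontsize{12}{15}\selectfont}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\ep}{\varepsilon}
\newcommand{\tp}{\operatorname{top}}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Donaldson series of knots, and the\\ framed instanton homology of Seifert fibered spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We compute the dimension of the framed instanton homology of every Seifert fibered space with orientable base. The main new case is degree zero. It consists of the mapping tori of periodic surface diffeomorphisms, and includes a surface times a circle with the trivial bundle. We determine exactly when the answer agrees with mod 2 Heegaard Floer homology. For the mapping torus of a bielliptic involution in genus three, the two dimensions are 50 and 52.
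\end{abstract}

\section{Introduction}

To a closed, connected, oriented 3-manifold $Y$ with a 1-cycle $\lambda$, Kronheimer and Mrowka \cite{km-knot} attach the \emph{framed instanton homology} $I^\#(Y,\lambda)$. This is a relatively $\Z/4$-graded complex vector space, built from Floer's instanton homology \cite{floer} of $Y\# T^3$. The cycle specifies an $SO(3)$-bundle, and is omitted when empty. They conjecture that $I^\#(Y)$ is isomorphic to the Heegaard Floer group $\HF(Y;\C)$ \cite[Conj. 7.24]{km-sutures}.

Among Seifert fibered spaces, the rational homology spheres were treated by Alfieri, Baldwin, Dai and Sivek \cite{abds}, and a recent preprint \cite{iso} obtains the isomorphism for all rational homology spheres. Over a base of any genus, Li and Ye \cite{li-ye} proved that $\dim I^\#(Y)=\dim \HF(Y;\F_2)$ when the orbifold degree is non-zero and the multiplicities are pairwise coprime. They left degree zero open, for lack of a zero-surgery formula \cite[Rmk. 1.4]{li-ye}. The simplest manifold of degree zero is a surface times a circle. Chen and Scaduto \cite{cs} computed its framed instanton homology when $\lambda$ is the circle factor, by a method that needs the bundle to be non-trivial.

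Our first result covers all degrees and multiplicities. Write
\[
 Y=Y(g;m;\beta_1/\alpha_1,\ldots,\beta_n/\alpha_n),\qquad 0<\beta_i<\alpha_i,\quad \gcd(\alpha_i,\beta_i)=1,
\]
for the Seifert fibered space with these invariants over an orientable surface of genus $g\geqslant 0$. Its \emph{degree} is $e=m+\sum\beta_i/\alpha_i$. Let $\varphi$ be a regular fiber. Consider the finite set
\[
 T=\{+,-,0,0'\}^g\times \prod_{i=1}^n\{0,1,\ldots,\alpha_i-1\}.
\]
Let $\sigma$ be the permutation of $T$ that exchanges $+$ and $-$ in each of the first $g$ coordinates, and replaces each remaining coordinate $x_i$ by $x_i-\beta_i$ (mod $\alpha_i$). If $x\in T$ has $j_+$ coordinates equal to $+$ and $j_-$ equal to $-$, set
\begin{equation}
 d_x=2j_+-2j_-+\#\{i: x_i<\beta_i\},\qquad \eta_x=(-1)^{j_+}. \label{eq:data}
\end{equation}
An orbit $O$ of $\sigma$ gives a cyclic sequence of integers $(m+d_x)_{x\in O}$. Let $s(O)$ be the number of sign changes met in going once around this sequence, ignoring zeros, and define
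\[
 w(O)=\sum_{x\in O}|m+d_x|-s(O),\qquad \eta(O)=\prod_{x\in O}\eta_x .
\]
We call $O$ \emph{null} if its sequence is identically zero.

\begin{theorem}\label{thm:main}
For every such $Y$ and each $\ep\in\{0,1\}$,
\[
 \dim I^\#(Y,\ep\varphi)\;=\;\sum_O w(O)\;+\;2\cdot\#\Big\{O \text{ null}:\ \eta(O)=(-1)^{\ep|O|}\Big\}.
\]
\end{theorem}

\noindent For a product the sum has a closed form.

\begin{corollary}\label{cor:product}
If $\Sigma$ is a closed oriented surface of genus $g$, then
\[
 \dim I^\#(\Sigma\times S^1,\ep\varphi)\;=\;2(g+1)\binom{2g}{g}-4^g+(-1)^\ep\, 2^g .
\]
With the trivial bundle, this is the dimension of $\HF(\Sigma\times S^1;\C)$.
\end{corollary}

\noindent For $\ep=1$ we recover the total dimension found in \cite{cs}. Our proof uses only the genus one case of that result, so the agreement in higher genus is an independent check.

Our second result compares Theorem \ref{thm:main} with Heegaard Floer homology. The equality of Li and Ye extends to most of the remaining Seifert fibered spaces, but not to all.

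\begin{theorem}\label{thm:compare}
For every such $Y$,
\[
 \dim \HF(Y;\F_2)-\dim I^\#(Y)\;=\;2\cdot\#\big\{O\text{ null}:\ \eta(O)=-1\big\}.
\]
This difference is zero unless all of the following hold: $e=0$, $g\geqslant 1$, no $\alpha_i$ is divisible by $4$, and the sum of $1/\alpha_i$ over the even $\alpha_i$ is at least $2$. If $Y$ is the mapping torus of an orientation-preserving involution with $2h>0$ fixed points and quotient of genus $g$, the difference is
\begin{equation}
 2\sum_{s>0\text{ odd}}\binom{2g}{g+s}\binom{2h}{h+2s}.\label{eq:involution}
\end{equation}
\end{theorem}

\begin{table}[t]
\centering
\caption{Dimensions for the mapping torus of an involution with four fixed points}\label{table}
\medskip
\begin{tabular}{r|ccccc}
\toprule
genus $g$ of the quotient & 0&1&2&3&4\\
\midrule
$\dim I^\#(Y)$ & 8&50&280&1,406&6,656\\
$\dim \HF(Y;\F_2)$ & 8&52&288&1,436&6,768\\
\bottomrule
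\end{tabular}
\end{table}

\noindent Some values are listed in Table \ref{table}. The column $g=1$ is the bielliptic involution of a genus three surface.

The proof studies the Donaldson series of the traces of surgeries on a knot. Their matrix coefficients form finite dimensional spaces of power series in a variable $t$. These spaces satisfy a recursion: raising the framing by one amounts to dividing by $\sinh t$. The recursion holds at every framing, including the one that gives degree zero. The spaces also multiply under connected sum of knots. It therefore suffices to understand two kinds of knots, at very negative framings.

\bigskip

\noindent\textbf{Further discussion.} We do not compute $\HF(Y;\C)$, and Theorem \ref{thm:compare} does not disprove the conjecture of Kronheimer and Mrowka. It shows that whenever the difference is positive, either the conjecture fails for $Y$ or $\HF(Y;\Z)$ has 2-torsion. The difference comes from a single sign, which is forced by the $\Z/4$-grading in Lemma \ref{lemma:c}.

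\bigskip

\noindent\textbf{Outline.} Section \ref{sec:background} describes the manifolds as surgeries and records their mod 2 Heegaard Floer homology. Section \ref{sec:structure} lists the results we need from instanton theory. In Section \ref{sec:series} we establish the recursion and the product rule. Theorems \ref{thm:main} and \ref{thm:compare} are proved in Section \ref{sec:framed}. An appendix contains the intersection count behind the Heegaard Floer formula.

\section{The analogy with Heegaard Floer homology}\label{sec:background}

The set $T$ already governs the Heegaard Floer homology of $Y$. We explain this first, since the resulting formula also lets us apply the theorem of Li and Ye.

\bigskip
\noindent\textbf{Seifert fibered spaces as surgeries}
\medskip

\noindent For a framed knot $K$ in a 3-manifold $M$, we write $Y_m$ for the result of $(-m)$-surgery on $K$, and $\varphi$ for a meridian of $K$.

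The \emph{Borromean knot} $B\subset \#^2 S^1\times S^2$ is one component of the Borromean rings, after 0-surgery on the other two. The \emph{core knot} $C_{\beta/\alpha}$ is a meridian of an unknot on which $\alpha/\beta$-surgery has been performed. Its exterior is a solid torus. Give each of these knots the framing $0$ in its diagram. Following Ozsv\'ath and Szab\'o \cite[\S 10]{os}, we present $Y(g;m;\beta_1/\alpha_1,\ldots,\beta_n/\alpha_n)$ as the surgery $Y_m$ on
\begin{equation}
 K=(\#^g B)\;\#\; C_{\beta_1/\alpha_1}\#\cdots\# C_{\beta_n/\alpha_n}.\label{eq:knot}
\end{equation}
The meridian $\varphi$ becomes a regular fiber. When $m$ varies we write $e_m$ for the degree of $Y_m$. The average of $m+d_x$ over any orbit of $\sigma$ is $e_m$. In particular, null orbits occur only in degree zero.

\bigskip
\noindent\textbf{The Heegaard Floer homology of a Seifert fibered space}
\medskip

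\noindent The following formula is a direct consequence of the loop calculus of Hanselman and Watson \cite{hw} and the immersed curves of Hanselman, Rasmussen and Watson \cite{hrw1,hrw2}. The deduction is given in the appendix.

\begin{prop}\label{prop:hf}
$\dim\HF(Y;\F_2)=\sum_O w(O)+2\cdot\#\{O\text{ null}\}$.
\end{prop}

\noindent For $\Sigma\times S^1$ this count appears in \cite{hrw2}. The integral group $\HF(\Sigma\times S^1;\Z)$ was determined earlier by Jabuka and Mark \cite{jm}, and is torsion-free.

\section{The structure of the cobordism maps}\label{sec:structure}

We follow the conventions of \cite{bs-lspace,abds}. A cobordism $(X,\nu):(Y,\lambda)\to(Y',\lambda')$ induces maps
\[
 D_{X,\nu}(\xi):I^\#(Y,\lambda)\longrightarrow I^\#(Y',\lambda'),\qquad \xi\in \mathrm{Sym}^*H_2(X;\C)\otimes\Lambda^*H_1(X;\C),
\]
defined up to an overall sign. They obey the usual composition law and are homogeneous for the relative $\Z/4$-gradings. Inserting a class from $H_2$ changes the degree by $-2$, and inserting one from $H_1$ changes it by $-3$. Up to signs and isomorphisms of the groups, $\lambda$ and $\nu$ matter only modulo 2. For $h\in H_2(X;\C)$ define the formal series
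\[
 \D_{X,\nu}(h)=e^{-h\cdot h/2}\sum_{k\geqslant 0}D_{X,\nu}(h^k)/k!\,.
\]
For classes $h$ in $X$ and $h'$ in $X'$, the composition law reads $\D_{X\cup X'}(h+h')=\D_{X'}(h')\D_X(h)$. We use four further facts.

\medskip
\noindent\textbf{(a) Blow-up formula} (\cite{fs}, \cite[Thm. 5.3]{bs-lspace}). If $E$ is the exceptional sphere in $X\#\CPb$, then
\[
 \D_{X\#\CPb,\,\nu}(h+tE)=\cosh t\cdot\D_{X,\nu}(h),\qquad \D_{X\#\CPb,\,\nu+E}(h+tE)=\pm\sinh t\cdot\D_{X,\nu}(h).
\]

\noindent\textbf{(b) Exact triangle} (\cite{floer}, \cite[\S 7.5]{scaduto}). Let $W_m:M\to Y_m$ be the trace of the surgery, and $\Delta\subset W_m$ a pushed-in meridian disk with boundary $\varphi$. For $\ep\in\Z/2$ there is an exact triangle
\[
 \cdots\longrightarrow I^\#(M)\longrightarrow I^\#(Y_m,\ep\varphi)\longrightarrow I^\#(Y_{m-1},(\ep+1)\varphi)\longrightarrow I^\#(M)\longrightarrow\cdots
\]
The first map is induced by $(W_m,\ep\Delta)$. The second is induced by attaching a 2-handle along a $(-1)$-framed meridian, and the composite cobordism is $(W_{m-1}\#\CPb,\,(\ep+1)\Delta+E)$. The surfaces are described in \cite[\S 2.3]{abds}. There one takes the auxiliary cycle to be empty for $\ep=1$, and a meridian for $\ep=0$.

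\medskip
\noindent\textbf{(c) K\"unneth formula} (\cite[\S 7.7]{scaduto}). There is an isomorphism $I^\#(Y\#Y')\cong I^\#(Y)\otimes I^\#(Y')$, under which the sum of two cobordisms along vertical arcs has series $\D_X(h)\otimes\D_{X'}(h')$. The isomorphism is induced by an excision cobordism. The diffeomorphism of composite cobordisms that proves its naturality also matches the classes $h$ and $h'$.

\medskip
\noindent\textbf{(d) Basic examples} (\cite[\S 7]{scaduto}). For a lens space $L$ we have $\dim I^\#(L)=|H_1(L)|$. The relative invariants of $X=\natural^k S^1\times D^3$ give an isomorphism $\Lambda^*H_1(X;\C)\cong I^\#(\#^kS^1\times S^2)$. Finally, $\dim I^\#(T^3,\varphi)=2$, which is the genus one case of \cite[Thm. 2]{cs}.

\medskip
We also need the result of Li and Ye mentioned above.

\begin{theorem}[{\cite[Thms. 1.1, 1.3]{li-ye}}]\label{thm:liye}
If $e\neq 0$ and the $\alpha_i$ are pairwise coprime, then $\dim I^\#(Y)=\dim\HF(Y;\F_2)$.
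\end{theorem}

\noindent It will be applied only to circle bundles and to one other manifold.

\section{Computing with the series of a knot}\label{sec:series}

Let $K\subset M$ be a framed knot with a chosen rational 2-chain bounding it. Capping off this chain with the core of the 2-handle gives a class $S_m\in H_2(W_m;\Q)$. For a connected sum we add the chains. Throughout, we set
\[
 V=I^\#(M),\qquad r=\dim V,\qquad z=e^{2t}.
\]
For the knot (\ref{eq:knot}) we have $r=4^g\alpha_1\cdots\alpha_n=|T|$. Our basic objects are the finite dimensional spaces
\[
 G_m^\ep=G^\ep_m(K)=\Big\{\,e^{mt}\,\ell\circ\D_{W_m,\ep\Delta}(tS_m)\;:\;\ell\in I^\#(Y_m,\ep\varphi)^*\Big\}\;\subset\; V^*[[t]].
\]

\begin{lemma}\label{lemma:recursion}
For all $m$ and $\ep$,
\begin{equation}
 \{f\in G_m^\ep:\ f|_{t=0}=0\}\;=\;(z-1)\,G_{m-1}^{\ep+1}.\label{eq:recursion}
\end{equation}
The integer $\dim I^\#(Y_m,\ep\varphi)-2\dim G_m^\ep+rm$ depends only on the parity of $m+\ep$. Further, $G_m^\ep=0$ for $m\ll0$.
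\end{lemma}

\begin{proof}
Let $F$ and $F'$ be the first two maps in (b). The series defined by $\ell$ has constant term $\ell F$. By exactness, this vanishes if and only if $\ell=\ell'F'$ for some $\ell'$. In the composite cobordism $S_m=S_{m-1}\pm E$, so (a) gives
\[
 F'\circ\D_{W_m,\ep\Delta}(tS_m)=\pm\sinh t\cdot\D_{W_{m-1},(\ep+1)\Delta}(tS_{m-1}).
\]
Since $2e^t\sinh t=z-1$, this proves (\ref{eq:recursion}). Thus passing from $(m,\ep)$ to $(m-1,\ep+1)$ lowers $\dim G$ by the rank of $F$. By exactness it changes $\dim I^\#$ by $r-2\operatorname{rank}F$, which gives the second claim. The last claim follows from (\ref{eq:recursion}), because the non-zero elements of a finite dimensional space of power series have bounded order of vanishing.
\end{proof}

Let $R_k$ be the space of polynomials in $z$ of degree at most $k$, with $R_k=0$ for $k<0$. For $u\in R_k$ we write $\tp(u)$ for the coefficient of $z^k$, and $u(0)$ for the coefficient of $z^0$. Define
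\[
 U_k^\ep=\{u\in R_k:\ \tp(u)=(-1)^\ep u(0)\}.
\]
We omit the superscript from $U_k^\ep$ and $G_m^\ep$ when $\ep=0$.

\begin{lemma}\label{lemma:product}
The spaces $G_m^\ep$ satisfy the following:
\begin{itemize}
\item[(i)] $U_k^{\delta}\cdot G_m^\ep\subset G_{m+k}^{\ep+\delta}$ for $k\geqslant 1$.
\item[(ii)] Under the isomorphism {\rm(c)}, if $f\in G_m(K)$ and $f'\in G_{m'}(K')$, then $f\otimes f'\in G_{m+m'}(K\#K')$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Attach 2-handles to $W_{m+k}$ along $k$ meridians with framing $-1$. The result is $W_m\#k\CPb$, in which $S_{m+k}=S_m+\sum E_i$. If $\sum t_i=0$, the class $\sum t_iE_i$ is supported in the complement of $W_{m+k}$. The surface $\ep\Delta+\delta E_1$ restricts on $W_{m+k}$ to $(\ep+\delta)\Delta$ modulo 2. Evaluate the series on $tS_{m+k}+\sum t_iE_i$, using the composition law and (a). We find that for $f\in G_m^\ep$, every Taylor coefficient in $t_1,\ldots,t_{k-1}$ of
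\[
 \big(z+(-1)^\delta e^{-2t_1}\big)\prod_{i=2}^k\big(z+e^{-2t_i}\big)\cdot f
\]
lies in $G_{m+k}^{\ep+\delta}$. The polynomials in front of $f$ are the monic elements of degree $k$ in $U_k^\delta$, and these span it.

(ii) The sum of $W_m(K)$ and $W_{m'}(K')$ along vertical arcs has two 2-handles. Sliding one over the other exhibits it as $W_{m+m'}(K\#K')$ followed by another cobordism, with $S_{m+m'}=S_m+S'_{m'}$. Now apply (c) and the composition law.
\end{proof}

\noindent The handle slide in (ii) is the one used by Baldwin and Sivek \cite{bs-concordance} to study the invariant $\nu^\sharp$ of a connected sum.

We next introduce models for these spaces. A \emph{pattern} $P=(T,\sigma,d,\eta)$ consists of a finite set, a permutation of it, integers $d_x$ and signs $\eta_x$. Define
\[
 \Gamma_m^\ep(P)=\Big\{(u_x)\in\bigoplus_{x\in T}R_{m+d_x}\;:\;\tp(u_x)=(-1)^\ep\eta_x\,u_{\sigma x}(0)\ \text{ for all }x\Big\}.
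\]
This is the space of sections of a vector bundle on a nodal cubic curve, of the kind classified in \cite{dg}, although we use nothing from that theory. Multiplying by $z-1$ preserves top coefficients and negates constant coefficients. Hence the spaces $\Gamma_m^\ep(P)$ also satisfy (\ref{eq:recursion}).

We say that $K$ \emph{carries} $P$ if $V^*[[t]]$ has a $\C[[t]]$-basis $(v_x)_{x\in T}$ such that, for all large $m$,
\[
 \sum_x u_xv_x\in G_m(K)\qquad\text{whenever}\quad (u_x)\in\Gamma^0_m(P).
\]
The product $P\otimes P'$ has underlying set $T\times T'$ and permutation $\sigma\times\sigma'$. Its integers are the sums $d_x+d'_y$, and its signs are the products $\eta_x\eta'_y$.

\begin{lemma}\label{lemma:tensor}
For large $m$ and $m'$, products of elements of $\Gamma^0_m(P)$ and $\Gamma^0_{m'}(P')$ span $\Gamma^0_{m+m'}(P\otimes P')$. Consequently, if $K$ carries $P$ and $K'$ carries $P'$, then $K\#K'$ carries $P\otimes P'$.
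\end{lemma}

\begin{proof}
Put $k_x=m+d_x$ and $k_y=m'+d'_y$, and assume that all of these are at least $3$. A basis of $\Gamma^0_m(P)$ consists of the \emph{interior} monomials $z^iv_x$ with $0<i<k_x$, together with the elements $\theta_x=\eta_xz^{k_x}v_x+v_{\sigma x}$. Products of interior monomials give all $z^iv_x\otimes v_y$ with $2\leqslant i\leqslant k_x+k_y-2$. Modulo these,
\[
 \theta_x\otimes zv_y\equiv z\,v_{\sigma x}\otimes v_y,\qquad \theta_x\otimes z^{k_y-1}v_y\equiv\eta_xz^{k_x+k_y-1}v_x\otimes v_y.
\]
So we obtain all interior monomials. Finally, $\theta_x\otimes\theta_y$ equals $\theta_{(x,y)}$ modulo interior monomials. The second statement follows from Lemma \ref{lemma:product} (ii).
\end{proof}

The definitions of $w(O)$, $\eta(O)$ and null orbits make sense for any pattern and any $m$.

\begin{lemma}\label{lemma:count}
For any pattern,
\[
 2\dim\Gamma_m^\ep(P)-\sum_{x\in T}(m+d_x)=\sum_Ow(O)+2\cdot\#\big\{O\text{ null}:\ \eta(O)=(-1)^{\ep|O|}\big\}.
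\]
\end{lemma}

\begin{proof}
We may assume that $T$ is a single orbit $O$. Put $k_x=m+d_x$. If $O$ is null, the $u_x$ are constants, each determined by the next. The solution space has dimension one if $(-1)^{\ep|O|}\eta(O)=1$, and is zero otherwise.

If $O$ is not null, eliminate the constants $u_x$ with $k_x=0$. There remains one condition for each consecutive pair in the cyclic sequence of non-zero $k_x$. It is vacuous exactly when both entries are negative. The other conditions involve disjoint sets of coefficients, and there are $\#\{x:k_x>0\}+s(O)/2$ of them. Hence the dimension is $\sum_{k_x>0}k_x-s(O)/2$, which gives the formula.
\end{proof}

To see that a model fills up all of $G_m$, we need an upper bound.

\begin{lemma}\label{lemma:upper}
For the knot {\rm(\ref{eq:knot})} and $m>2g$, we have $\dim I^\#(Y_m)\leqslant r\,e_m$.
\end{lemma}

\begin{proof}
Allow any reduced fractions $\beta_i/\alpha_i\in[0,1]$, and induct on $\sum\alpha_i$. If every $\alpha_i$ is $1$, the manifold is a circle bundle of degree $e>2g$. Theorem \ref{thm:liye} and Proposition \ref{prop:hf} then give dimension $4^ge$.

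Otherwise, write some $\beta_i/\alpha_i$ as $(\beta'+\beta'')/(\alpha'+\alpha'')$, where $\beta'/\alpha'$ and $\beta''/\alpha''$ are its Farey parents in $[0,1]$. The three corresponding manifolds are fillings of one manifold $Z$, and form a surgery triad. Only one of the three slopes lies in the kernel of $H_1(\partial Z;\F_2)\to H_1(Z;\F_2)$. For either of the others, the core of the filling is null-homologous modulo 2. Placing such a filling in the middle of (b), with $\ep=1$, gives an exact triangle in which all three bundles are trivial. So each of the three dimensions is at most the sum of the other two. The quantity $4^g\alpha_1\cdots\alpha_n\, e$ is linear in $(\alpha_i,\beta_i)$, which completes the induction.
\end{proof}

\begin{prop}\label{prop:descent}
Let $K$ be the knot {\rm(\ref{eq:knot})}. Suppose that subspaces $L_m^\ep\subset V^*[[t]]$ satisfy {\rm(\ref{eq:recursion})} for all $m$ and $\ep$. Suppose also that $L_m^0\subset G_m$ and $\dim L_m^0=r\,e_m$ for all large $m$. Then, for all $m$ and $\ep$,
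\[
 \dim I^\#(Y_m,\ep\varphi)=2\dim L_m^\ep-r\,e_m.
\]
\end{prop}

\begin{proof}
For large $m$, Lemma \ref{lemma:upper} gives
\[
 r\,e_m=\dim L_m^0\leqslant\dim G_m\leqslant\dim I^\#(Y_m)\leqslant r\,e_m.
\]
So $L_m^0=G_m$, and the formula holds for large $m$ and $\ep=0$. Every pair $(m,\ep)$ is reached from such a pair by repeated use of (\ref{eq:recursion}). Hence $L^\ep_m=G^\ep_m$ always, and the formula follows from the second statement of Lemma \ref{lemma:recursion}.
\end{proof}

\section{The framed instanton homology}\label{sec:framed}

The pattern (\ref{eq:data}) is a product $P_B^{\otimes g}\otimes P_{\beta_1/\alpha_1}\otimes\cdots\otimes P_{\beta_n/\alpha_n}$, whose factors are as follows.
\begin{itemize}
\item $P_{\beta/\alpha}$ has underlying set $\{0,\ldots,\alpha-1\}$, with $\sigma x=x-\beta$ (mod $\alpha$). Here $d_x=1$ for $x<\beta$ and $d_x=0$ otherwise. All signs are $+1$.
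\item $P_B$ has underlying set $\{+,-,0,0'\}$, with $\sigma$ exchanging $+$ and $-$. Here $d_\pm=\pm2$ and $d_0=d_{0'}=0$. The sign $\eta_+$ is $-1$, and the others are $+1$.
\end{itemize}
We now show that these are carried by $C_{\beta/\alpha}$ and $B$, respectively.

\subsection{The series of a core knot}

Take two non-meridional slopes at distance one on the boundary of a solid torus. The two fillings are lens spaces, whose first homology groups have coprime orders $p$ and $q$. They are related by a 2-handle attached along the core of the first filling. The second homology of this cobordism is generated by a class $A$ with $A^2=\pm pq$. When the sign is negative we call the cobordism $W(p,q)$. It is determined by $(p,q)$, because these numbers and the sign locate the meridian of the solid torus relative to the two slopes. The next formula is in the spirit of the lattice description of \cite{abds}, but follows directly from (a).

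\begin{lemma}\label{lemma:lens}
There are bases $(b_k)_{k\in\Z/p}$ and $(b'_k)_{k\in\Z/q}$ for the framed instanton homology of the two ends of $W(p,q)$ such that, with $y=e^{2s}$,
\[
 \D_{W(p,q)}(sA)=y^{-(p+q-1)/2}\sum_{k=0}^{p+q-1}y^k\;b'_k\otimes b_k^*.
\]
\end{lemma}

\begin{proof}
The sign of $A$ does not matter, since we may replace $k$ by $p+q-1-k$ and relabel the bases. For $p=q=1$ the statement is (a). By the Euclidean algorithm, it is enough to pass from $(p,q)$ to both $(p,N)$ and $(N,q)$, where $N=p+q$.

The decomposition in (b) reads $W(p,q)\#\CPb=W(p,N)\cup W(N,q)$. The generators for the two pieces are $A_1=A-pE$ and $A_2=A+qE$. Put $y_i=e^{2s_i}$. By (a) and the inductive hypothesis, $\D_{W(N,q)}(s_2A_2)\,\D_{W(p,N)}(s_1A_1)$ equals $\pm\frac12\,y_1^{-(p+N-1)/2}y_2^{-(N+q-1)/2}$ times
\[
 \sum_{k=0}^{N-1}\big(y_1^ky_2^{k+q}+y_1^{k+p}y_2^k\big)\,b'_k\otimes b_k^*
 \;=\;\sum_{j\in\Z/N}\Bigg(\sum_{\substack{0\leqslant l<N+q\\ l\equiv j+q\ (N)}}y_2^l\,b'_l\Bigg)\otimes\Bigg(\sum_{\substack{0\leqslant i<p+N\\ i\equiv j\ (N)}}y_1^i\,b_i^*\Bigg).
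\]
This equality holds because, in the given ranges, $l-i\equiv q$ (mod $N$) forces $l-i\in\{q,-p\}$.

On the right, the $N$ first factors are linearly independent, since they involve disjoint sets of powers of $y_2$. The same is true of the $N$ second factors. So this tensor has rank $N$, which is the dimension of $I^\#$ of the middle lens space. Two expressions of a tensor of rank $N$ as a sum of $N$ products differ by a change of basis. Therefore the middle group has a basis in which the two series are given by the displayed factors, up to a constant. After shifting the index by $q$ in the case of $W(N,q)$, these are the required formulae.
\end{proof}

\begin{prop}\label{prop:core}
The knot $C_{\beta/\alpha}$ carries $P_{\beta/\alpha}$.
\end{prop}

\begin{proof}
For $m\geqslant1$ we have $W_m=W(\alpha,q)$, where $q=m\alpha+\beta$ and $A=\alpha S_m$. Thus $s=t/\alpha$ and $y^\alpha=z$. Define $v_x=y^{x-(\alpha+\beta-1)/2}\,b_x^*$ for $0\leqslant x<\alpha$. The step from $(p,q)$ to $(p,N)$ above leaves the basis $(b_k)$ unchanged, so the $v_x$ are independent of $m$.

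For $k=x+i\alpha$ write $[k]=z^iv_x$. The range $0\leqslant k<\alpha+q$ corresponds to $0\leqslant i\leqslant m+d_x$. By Lemma \ref{lemma:lens}, the space $G_m$ is spanned by the $[k]$ with $\alpha\leqslant k<q$, and the sums $[k]+[k+q]$ with $0\leqslant k<\alpha$. The former are the interior monomials. The latter are the elements $v_{\sigma x}+z^{m+d_x}v_x$.
\end{proof}

\subsection{The series of the Borromean knot}

Now let $K=B$. The union of $\natural^2S^1\times D^3$ with $W_m$ is the disk bundle of Euler number $-m$ over a torus, and we take $S_m$ to be the zero section. Let $a,b$ be the standard basis of $H_1(T^2)$, and put $\gamma=ab$. By (d) we identify $V$ with the exterior algebra spanned by $1,a,b,\gamma$. We write an element of $V^*[[t]]$ as
\[
 f=f_11^*+f_aa^*+f_bb^*+f_\gamma\gamma^*.
\]
Three operations preserve the spaces of series.
\begin{enumerate}
\item The classes $a$ and $b$ are represented in the boundary $Y_m$. So if $f\in G_m^\ep$, then the series $\xi\mapsto f_{a\xi}$ and $\xi\mapsto f_{b\xi}$ lie in $G^\ep_m$.
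\item Compose $\ell$ with the automorphism that acts as $\sqrt{-1}^{\,j}$ in degree $j$. This shows that $G_m^\ep$ is preserved by
\[
 \iota:\ (f_1,f_a,f_b,f_\gamma)(t)\longmapsto z^m\,\big(f_1,\ \sqrt{-1}f_a,\ \sqrt{-1}f_b,\ -f_\gamma\big)(-t).
\]
Applying $\iota^2$, we see that $f\in G^\ep_m$ implies $f_11^*+f_\gamma\gamma^*\in G_m^\ep$.
\item The class $S_0$ is represented in $Y_0=T^3$. So $G_0^\ep$ is preserved by $d/dt$.
\end{enumerate}
Let $Q_m=\{f_\gamma: f\in G_m\}$.

\begin{lemma}\label{lemma:kernel}
For $m\geqslant1$,
\begin{equation}
 R_m1^*\oplus U_ma^*\oplus U_mb^*\;\subset\;\{f\in G_m:\ f_\gamma=0\}.\label{eq:kernel}
\end{equation}
If $m$ is odd, then equality holds, and $Q_m$ is a subspace of $U_m$ of dimension $m-1$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:liye} and Proposition \ref{prop:hf}, $\dim I^\#(Y_m)=4|m|$ for $m\neq0$. Taking $m\ll0$ and $\ep=0$ shows that the integer in Lemma \ref{lemma:recursion} is zero for both parities. Hence $\dim G_m=4m$ for $m\geqslant1$, and $\dim G_0^1=1$ by (d).

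Let $f$ span $G_0^1$. The operations in 1 are nilpotent, so they kill $f$. Therefore $f=f_11^*$. By 2 the series $f_1$ is even or odd, and by 3 its derivative is a multiple of $f_1$. So $f_1$ is constant, and $G_0^1=\C\cdot1^*$.

Next, embed $T^2\times D^2=S^1\times(S^1\times D^2)$ in $S^1\times D^3$. This sends $S_0$ and $b$ to zero, and $a$ to a generator. The composition law and (d) give $1^*,a^*\in G_0$. In the same way $b^*\in G_0$. Since $R_m=U_m^0+U_m^1$, the inclusion (\ref{eq:kernel}) follows from Lemma \ref{lemma:product} (i).

Now let $m$ be odd. By (\ref{eq:recursion}), the elements of $G_m$ divisible by $t^m$ form the line $(z-1)^mG_0^1$. Reducing $f_1,f_a,f_b$ modulo $t^m$ therefore shows that the right side of (\ref{eq:kernel}) has dimension at most $3m+1$. This is the dimension of the left side. So equality holds, and $\dim Q_m=m-1$. Finally, for $f\in G_m$ the series $\xi\mapsto f_{a\xi}$ has zero $\gamma$-component, and its $b$-component is $f_\gamma$. Hence $f_\gamma\in U_m$.
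\end{proof}

\begin{lemma}\label{lemma:q3}
The space $Q_3$ is spanned by $z$ and $z^2$.
\end{lemma}

\begin{proof}
First, no non-zero element of $Q_3$ is divisible by $t^2$. Otherwise, lift it to $f\in G_3$ with $f_a=f_b=0$, and add an element of $R_31^*$ to make $f_1$ divisible by $t^2$ as well. Then $f\in(z-1)^2G_1$, which contradicts $Q_1=0$.

The plane $Q_3\subset U_3$ is preserved by $u(z)\mapsto z^3u(1/z)$. The fixed subspace of this involution on $U_3$ is a plane containing $(z+1)(z-1)^2$, so it is not $Q_3$. Thus $Q_3$ is spanned by $q_1=z-z^2$ and a fixed element $q_2$. By the first paragraph, $q_2$ does not vanish at $z=1$.

Suppose $q_2(0)\neq0$. Then $q_2$ has degree three and is coprime to $q_1$. Any relation $u_1q_1+u_2q_2=0$ with $u_i\in U_4$ therefore has $(u_1,u_2)=(uq_2,-uq_1)$, for some $u$ in the line $U_1$. So $U_4q_1+U_4q_2$ has dimension at least $7$. But it lies in $Q_7$, which has dimension $6$. Hence $q_2(0)=0$, and $q_2$ is a multiple of $z+z^2$.
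\end{proof}

\begin{lemma}\label{lemma:c}
There are a constant $c\in\C$ and an element $v\in V^*[[t]]$ with $\gamma$-component $z$ such that the following holds. For $m\geqslant5$, the space $G_m$ contains $u_+z^{-1}1^*+u_-v$ whenever $u_\pm\in R_{m\pm2}$ satisfy
\begin{equation}
 \tp(u_+)=-c\,u_-(0),\qquad u_+(0)=c\,\tp(u_-).\label{eq:c}
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:q3} there are elements $f=\psi1^*+z\gamma^*$ and $f'=\psi'1^*+z^2\gamma^*$ of $G_3$, with $\psi,\psi'\in\C[[t]]$. Put $\zeta=\psi'-z\psi$. Since $z,z^2,z^3\in U_4$, both $zf'-z^2f$ and $z^2f'-z^3f$ lie in $G_7$. Lemma \ref{lemma:kernel} then gives $z\zeta,\,z^2\zeta\in R_7$. So $\zeta$ is a linear combination of $z^{-1},1,\ldots,z^5$.

The series $\psi$ and $\psi'$ are determined exactly up to adding elements of $R_3$. Hence the coefficients $c_-$ and $c_+$ of $z^{-1}$ and $z^5$ in $\zeta$ do not depend on the choices, and we may arrange that the other coefficients vanish. Another permissible choice of $(f,f')$ is $(-\iota f',-\iota f)$, and it replaces $\zeta(t)$ by $z^4\zeta(-t)$. Therefore $c_-=c_+$. Call this number $c$, so that $\zeta=c(z^{-1}+z^5)$.

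Set $v=f+cz^41^*$. Then $f=v-cz^41^*$ and $f'=zv+cz^{-1}1^*$. For $u,u'\in U_{m-3}$ and $u''\in R_m$, the space $G_m$ contains
\[
 uf+u'f'+u''1^*\;=\;\big(cu'-cz^5u+zu''\big)\,z^{-1}1^*\;+\;\big(u+zu'\big)\,v.
\]
The two coefficients satisfy (\ref{eq:c}). Every solution of (\ref{eq:c}) arises in this way, because $U_{m-3}+zU_{m-3}=R_{m-2}$, and $zu''$ adjusts all but the two extreme coefficients of $u_+$.
\end{proof}

\begin{prop}\label{prop:borromean}
The knot $B$ carries $P_B$.
\end{prop}

\begin{proof}
If $c\neq0$, then Lemmas \ref{lemma:kernel} and \ref{lemma:c} give the result, with the basis
\[
 v_+=cz^{-1}1^*,\qquad v_-=v,\qquad v_0=a^*,\qquad v_{0'}=b^*.
\]
Suppose instead that $c=0$. Then for $m\geqslant5$ the space $G_m(B)$ contains
\[
 R_m1^*\oplus R_{m-2}v\oplus U_ma^*\oplus U_mb^*.
\]
Let $K'$ be the connected sum of the knots $C_{1/\alpha}$ for $\alpha=2,3,5,7,11$. It carries the corresponding product pattern $P'=(T',\sigma,d,1)$. For the knot $B\#K'$, use the product basis to define
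\[
 L_m^\ep\;=\;\bigoplus_{x\in T'}R_{m+d_x}\;\oplus\;\bigoplus_{x\in T'}R_{m+d_x-2}\;\oplus\;\Gamma_m^\ep(P')\;\oplus\;\Gamma_m^\ep(P').
\]
These spaces satisfy (\ref{eq:recursion}), and $\dim L_m^0=4\sum_x(m+d_x)=r\,e_m$ for large $m$.

We claim that $L_m^0\subset G_m(B\#K')$ for large $m$. For the last two summands, apply Lemma \ref{lemma:product} (ii) and Lemma \ref{lemma:tensor}, noting that $U_k$ is the space $\Gamma_k^0$ of the one-point pattern with $d=0$ and $\eta=1$. For the first two, we need the products $R_k\cdot\Gamma^0_{m'}(P')$ to span $\bigoplus_xR_{k+m'+d_x}$ when $k$ and $m'$ are large. Multiples of interior monomials give all interior monomials, and then $\theta_x$ and $z^k\theta_x$ give the extreme ones. This proves the claim.

Now take $m=-3$, and put $k_x=d_x-3$. Proposition \ref{prop:descent} gives $\dim I^\#(Y_{-3})=2\dim L^0_{-3}-r\,e_{-3}$. On the other hand, $Y_{-3}$ has non-zero degree and pairwise coprime multiplicities. So Theorem \ref{thm:liye}, Proposition \ref{prop:hf} and Lemma \ref{lemma:count} give the same formula with $\Gamma^0_{-3}(P_B\otimes P')$ in place of $L_{-3}^0$. Let $\Gamma$ be the summand of $\Gamma^0_{-3}(P_B\otimes P')$ indexed by $\{+,-\}\times T'$. Cancelling two copies of $\Gamma^0_{-3}(P')$, we obtain
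\[
 \dim\Gamma=\sum_x\dim R_{k_x}+\sum_x\dim R_{k_x-2}.
\]
Consider the projection $\Gamma\to\bigoplus_xR_{k_x-2}$ to the components $u_{(-,x)}$. Its kernel consists of the tuples of $u_{(+,x)}\in R_{k_x+2}$ whose extreme coefficients vanish, and so has dimension $\sum_x\dim R_{k_x}$. The projection must therefore be onto. However, for $x=(0,0,0,0,0)$ we have $k_x=2$ and $k_{\sigma x}=-3$. Thus $u_{(+,\sigma x)}\in R_{-1}=0$, which forces the constant $u_{(-,x)}\in R_0$ to vanish. This is a contradiction, so $c\neq0$.
\end{proof}

\subsection{The dimensions}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:core} and \ref{prop:borromean} and Lemma \ref{lemma:tensor}, the knot (\ref{eq:knot}) carries the pattern $P$ defined by (\ref{eq:data}). (If $g=n=0$ the knot is the unknot, and this follows from Lemma \ref{lemma:lens} with $p=1$.) Use the basis $(v_x)$ to regard $\Gamma_m^\ep(P)$ as a subspace $L^\ep_m$ of $V^*[[t]]$. For large $m$ its dimension is $\sum_x(m+d_x)=r\,e_m$. Proposition \ref{prop:descent} now gives
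\[
 \dim I^\#(Y_m,\ep\varphi)=2\dim\Gamma_m^\ep(P)-\sum_{x\in T}(m+d_x)
\]
for all $m$ and $\ep$. The theorem follows from Lemma \ref{lemma:count}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:product}]
Here $m=n=0$, and $\binom{2g}{g+s}$ points of $T$ have $d_x=2s$. For each $s>0$ there are $\binom{2g}{g+s}$ orbits with sequence $(2s,-2s)$. Together they contribute
\[
 \sum_{s=1}^g(4s-2)\binom{2g}{g+s}=(2g+1)\binom{2g}{g}-4^g.
\]
The points with $d_x=0$ form $2^g$ null orbits of length one and $\frac12\big(\binom{2g}{g}-2^g\big)$ of length two. All have sign $+1$, since $j_+=j_-$. Those of length two contribute $\binom{2g}{g}-2^g$ for either $\ep$. Those of length one contribute $2^{g+1}$ if $\ep=0$, and nothing if $\ep=1$. Adding gives the formula. For $\ep=0$ the total is $\dim\HF(\Sigma\times S^1;\F_2)$ by Proposition \ref{prop:hf}. This equals the dimension over $\C$, because the integral group is torsion-free \cite{jm}.
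\end{proof}

\subsection{Comparison to Heegaard Floer homology}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
The first formula is the difference of Proposition \ref{prop:hf} and Theorem \ref{thm:main}.

Let $O$ be a null orbit with $\eta(O)=-1$, so that $e=0$. The number $j=j_++j_-$ is constant along $O$, and is positive because $\eta(O)\neq1$. So $g\geqslant1$, and $|O|=\operatorname{lcm}(2,\alpha_1,\ldots,\alpha_n)$. We have $\eta(O)=(-1)^{j|O|/2}$. Hence $j$ is odd, and no $\alpha_i$ is divisible by $4$.

Fix $x\in O$, and average $(-1)^k(m+d_{\sigma^kx})$ over $0\leqslant k<|O|$. The result is zero because $O$ is null. The first $g$ coordinates contribute $2(j_+-j_-)$, which has absolute value at least $2$ since $j$ is odd. A coordinate with $\alpha_i$ odd contributes zero. If $\alpha_i$ is even, then $\beta_i$ is odd, and the parity of $x_i$ alternates along the orbit. That coordinate contributes
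\[
 \pm\frac1{\alpha_i}\sum_{0\leqslant k<\beta_i}(-1)^k=\pm\frac1{\alpha_i}.
\]
So the sum of $1/\alpha_i$ over the even $\alpha_i$ is at least $2$.

Finally, the mapping torus of the involution is $Y(g;-h;\frac12,\ldots,\frac12)$, with $2h$ fractions. Every orbit has length two and sign $(-1)^s$, where $s=j_+-j_-$. A null orbit of sign $-1$ contains exactly one point with $s>0$. At that point $s$ is odd, and exactly $h-2s$ of the last $2h$ coordinates are zero. Counting such points gives (\ref{eq:involution}).
\end{proof}

For example, let $g=1$ and $h=2$. The numbers of orbits with sequence $(k,-k)$, for $k=4,3,2,1$, are $1,4,8,12$. Thus $\sum w(O)=6+16+16+0=38$. There are seven null orbits, and exactly one of them has sign $-1$. This gives the dimensions $50$ and $52$ in Table \ref{table}.

\appendix
\section{Appendix: the intersection count}

Here we deduce Proposition \ref{prop:hf} from the literature. Over $\F_2$, the bordered invariant of a manifold with torus boundary is a collection of immersed curves, with local systems, in the punctured boundary. The group $\HF$ of a Dehn filling is the Floer homology of these curves with a line of the filling slope \cite[Thm. 2]{hrw1}.

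For a Seifert fibered piece, lift to the plane so that the fiber is vertical, a chosen section is horizontal, and the punctures lie at $\Z\times(\Z+\frac12)$. A cyclic sequence $(k_1,\ldots,k_l)$ describes a curve that moves from left to right, crosses each column of punctures at an integer height, and rises by $k_i$ between successive columns. In \cite{hw} this is the loop $(d_{k_1}\cdots d_{k_l})$. We use three facts, in which all local systems are trivial.
\begin{enumerate}
\item The curve of a solid torus is a straight line of the meridional slope. For the exterior of $C_{\beta/\alpha}$, its sequence is that of the single orbit of $P_{\beta/\alpha}$.
\item The curves of a one-holed torus times a circle, which is the exterior of $B$, have sequences $(0)$, $(0)$ and $(2,-2)$ \cite[\S1]{hrw2}.
\item Suppose that two pieces with curves of this form are glued to a pair of pants times a circle, matching fibers. The new curves are obtained by running through one sequence from each piece simultaneously, in every relative position, and adding entries \cite[Prop. 6.4]{hw}.
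\end{enumerate}
The gluing in 3 produces the exterior of a connected sum of knots, and changing the section adds a constant to all entries. So, up to a reflection that does not affect the count, $Y$ is the horizontal filling of a manifold with one curve for each orbit $O$, whose sequence is $(m+d_x)_{x\in O}$.

Place the lifts of the filling curve at the heights $\Z+\frac14$. The curve of a non-null orbit meets them $\sum|m+d_x|$ times in one period. Each local minimum of its height, with a plateau counted once, gives a bigon containing no puncture. There are $s(O)/2$ of these, and we remove them. Every remaining arc that leaves a line and returns to it crosses some column beyond the nearest puncture, so the position is now minimal. The curve therefore contributes $w(O)$.

The curve of a null orbit is a connected cover of a parallel copy of the filling curve. Its Floer homology with that curve is the homology of a circle, so it contributes $2$. Summing over the orbits proves Proposition \ref{prop:hf}.

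\end{document}
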